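\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\overline\Omega}
\newcommand{\dOm}{\partial\Omega}
\newcommand{\dn}{\partial_n}

\title{A short proof of the classification of isolated singularities\\
of harmonic functions with boundary absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boukarabila and V\'eron classified the isolated boundary singularities of nonnegative harmonic functions satisfying $\dn u+u^p=0$ and $u=O(|x|^{-1/(p-1)})$. We give a short proof of their theorem by comparison with explicit functions. It uses only Green's formula, the maximum principle and the interior Harnack inequality for linear equations. It treats all dimensions together and requires only a $C^{1,\gamma}$ boundary.
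\end{abstract}

\section{Introduction}

Let $\Om\subset\R^N$, $N\ge2$, be a bounded domain of class $C^{1,\gamma}$, $0<\gamma\le1$, with outward unit normal $n$. Assume that $0\in\dOm$ and $n(0)=-e$, where $e=(0,\dots,0,1)$. Fix $p>1$ and put
\[
a=\frac1{p-1},\qquad
\Gamma(x)=\begin{cases}|x|^{2-N}&\text{if }N\ge3,\\ -\log|x|&\text{if }N=2.\end{cases}
\]
We consider functions $u\in C^1(\bOm\setminus\{0\})$ such that
\begin{equation}\label{P}
\Delta u=0\ \text{ in }\Om,\qquad
\dn u+u^p=0\ \text{ on }\dOm\setminus\{0\},\qquad
0\le u\le C|x|^{-a}.
\end{equation}
A nonnegative function $|x|^{-a}\omega(x/|x|)$ solves the same problem in the half-space $\{x_N>0\}$ exactly when
\begin{equation}\label{sphere}
\Delta_{S^{N-1}}\omega+a(a+2-N)\omega=0\ \text{ in }S^{N-1}_+,\qquad
\partial_\nu\omega+\omega^p=0\ \text{ on }\partial S^{N-1}_+ .
\end{equation}
Here $S^{N-1}_+$ is the upper hemisphere and $\nu=-e$. For $N=2$ we read $\frac{N-1}{N-2}$ as $\infty$.

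\begin{theorem}
Let $u$ satisfy \eqref{P}.
\begin{enumerate}
\item If $p\ge\frac{N-1}{N-2}$, then $u\equiv0$.
\item Let $\frac N{N-1}<p<\frac{N-1}{N-2}$. Then \eqref{sphere} has a unique positive solution $\omega_s$, and $U(x)=|x|^{-a}\omega_s(x/|x|)$ extends harmonically to the cone $\mathcal C=\{x_N>-|x|/2\}$. As $x\to0$ in $\bOm$, either
\begin{enumerate}
\item[(i)] $u(x)/U(x)\to1$, and in particular $r^au(r\sigma)\to\omega_s(\sigma)$ locally uniformly on $S^{N-1}_+$ as $r\to0$; or
\item[(ii)] $u(x)/\Gamma(x)\to k$ for some $k\in[0,\infty)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\paragraph{Previous work.}
For smooth domains this is the main theorem, Theorem~C, of Boukarabila and V\'eron \cite{BV}, together with the part of their Theorem~A that defines $\omega_s$. (The factor $|x|^{2-N}$ in their statement of (ii) is a misprint for $|x|^{N-2}$, as their proof shows.) Their results on signed solutions and on measure data are separate and are not considered here. The theorem is a boundary analogue of V\'eron's classification for $\Delta u=u^q$ \cite{V}.

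The proof in \cite{BV}, the only one I know, has the following steps.
\begin{itemize}
\item The profile $\omega_s$ is obtained by minimization, and a removability theorem is derived from estimates for the Neumann kernel.
\item Boundary regularity theory gives bounds on three derivatives of $u$.
\item Following \cite{GV}, the problem becomes a perturbed equation on a cylinder. Two energy identities identify the limit set of the resulting trajectory.
\item If the limit is zero, a lemma of Chen, Matano and V\'eron \cite{CMV} and two more energy identities improve the growth exponent.
\item A spectral decomposition and an iteration on the exponent give (ii).
\end{itemize}
For the related equation $(-\Delta)^su+u^p=0$, Chen and V\'eron studied weakly and strongly singular solutions through Green kernel estimates \cite{CV1}. They later characterized singularities, again by energy methods \cite{CV2}.

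\paragraph{What is new.}
The contribution is a proof that needs none of these steps and no result of \cite{BV}. We distinguish two cases, according to whether $u=O(|x|^{-b})$ for some $b<a$. If not, we compare $u$ with explicit homogeneous harmonic functions of degree close to $-a$, and (i) follows directly, with the sharp constant. If so, the absorption is of lower order, and one elementary subsolution gives (ii). The barriers are defined on a cone larger than the half-space, so they can be used in $\Om$ as they stand. As by-products we obtain an integral formula for $\omega_s$, and the theorem for $C^{1,\gamma}$ domains with convergence up to the boundary in (i).

The underlying ideas come from the theory of interior singularities. Obtaining limits from Harnack's inequality on spheres and the maximum principle goes back to Gilbarg and Serrin \cite{GS}; see Friedman and V\'eron \cite{FV} for equations with absorption. Perturbing both the constant and the exponent of the singular solution is a device used by C\^{\i}rstea and her coauthors \cite{CD,CF}.

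\section{Two linear lemmas}

Near $0$ we have $\Om=\{x_N>\theta(x')\}$, where $\theta(0)=0$ and $|\nabla\theta(x')|\le C|x'|^\gamma$. Hence
\begin{equation}\label{geom}
n=-e+O(|x|^\gamma),\qquad |x_N|+|x\cdot n|=O(|x|^{1+\gamma})\qquad\text{on }\dOm .
\end{equation}
Write
\[
D_R=\bOm\cap\{0<|x|\le R\},\qquad
\Sigma_r=\bOm\cap\{|x|=r\},\qquad
T_r=\bOm\cap\{r\le|x|\le2r\}.
\]

\begin{lemma}\label{max}
Let $z\in C^1(D_R)$ be subharmonic in $\Om\cap B_R$. Suppose that $\dn z<0$ at every point of $\dOm\cap D_R$ where $z>0$, and that $z\le0$ on $\Sigma_{r_j}$ for a sequence $r_j\to0$. Then $z\le\max_{\Sigma_R}z^+$ in $D_R$.
\end{lemma}

\begin{proof}
Otherwise, for large $j$, the maximum of $z$ on $\bOm\cap\{r_j\le|x|\le R\}$ is positive and is attained on neither sphere. By the maximum principle it is attained at a point of $\dOm$. There $\dn z\ge0$, a contradiction.
\end{proof}

We use the textbook interior Harnack inequality \cite[Theorem 8.20 and Corollary 8.21]{GT} in the following form. Let $G$ be a bounded domain and $G'\subset G$ a compact set. Let $\mathbf A$ be a measurable symmetric matrix field with $\frac12I\le\mathbf A\le2I$, and $\mathbf F$ a bounded measurable vector field. If $0\le w\in W^{1,2}(G)$ satisfies
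\begin{equation}\label{weak}
\int_G\big(\mathbf A\nabla w\cdot\nabla\varphi+\mathbf F\cdot\nabla(w\varphi)\big)\,dy=0
\qquad\text{for all }\varphi\in C^1_c(G),
\end{equation}
then $\sup_{G'}w\le H\inf_{G'}w$, where $H$ depends only on $N$, $G$, $G'$ and a bound for $|\mathbf F|$.

The next lemma follows by reflection. Statements of this kind are well known; see for instance \cite{CJSX} for a flat boundary.

\begin{lemma}\label{harnack}
Let $0\le w\in C^1(D_R)$ be harmonic in $\Om\cap B_R$, with $|\dn w|\le Mw/|x|$ on $\dOm\cap D_R$. Then $\max_{T_r}w\le H\min_{T_r}w$ for all small $r$, where $H$ depends only on $N$ and $M$.
\end{lemma}

\begin{proof}
Dilate by $1/r$, which preserves $M$. We may then assume that $r=1$, that $R\ge4$, and that $\Om=\{x_N>\theta(x')\}$ in $B_4$ with $|\nabla\theta|\le\frac14$. Use the coordinates $y=x-\theta(x')e$, and let $G=\{\frac12<|y|<3\}$. The set $T_1$ is mapped into $G'=\{\frac34\le|y|\le\frac52\}$.

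On the part of the graph where $\frac12<|x'|<3$, write $\dn w\,dS=-q(x')w\,dx'$ with $|q|\le3M$. Put $q=0$ for other $x'$. For $\varphi\in C^1_c(G)$, regarded as a function of $x$, Green's formula and integration in $x_N$ give
\[
\int_\Om\nabla w\cdot\nabla\varphi\,dx
=-\int q(x')\,(w\varphi)(x',\theta(x'))\,dx'
=\int_\Om q(x')\,\partial_N(w\varphi)\,dx .
\]
In the variable $y$ this is the identity \eqref{weak} with the integral taken over $G\cap\{y_N>0\}$, where $\mathbf A=(\partial y/\partial x)(\partial y/\partial x)^T$ and $\mathbf F=-qe$. The function $\varphi$ need not vanish on $\{y_N=0\}$. Hence the even extension of $w$ in $y_N$ satisfies \eqref{weak} on all of $G$, with the reflected coefficients, and the interior inequality applies.
\end{proof}

Lemma~\ref{harnack} applies to any $u$ satisfying \eqref{P}, because $u^{p-1}\le C/|x|$.

\section{Proof of part 1}

Here $N\ge3$ and $a\le N-2$. Fix a smooth nondecreasing function $\zeta_0$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and let $\zeta(x)=\zeta_0(|x|/r)$. For small $r$, Green's formula and Lemma~\ref{harnack} give
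\[
\int_{\dOm}\zeta u^p\,dS
=\int_\Om u\,\Delta\zeta\,dx-\int_{\dOm}u\,\dn\zeta\,dS
\le Cr^{N-2}\min_{T_r}u .
\]
The right side is bounded by \eqref{P}, so $I=\int_{\dOm}u^p\,dS$ is finite. If $I>0$, the same inequality gives $u\ge c|x|^{2-N}$ near $0$ for some $c>0$. Since $p(N-2)\ge N-1$, this forces $I=\infty$, a contradiction.

Thus $u=0$ on $\dOm\setminus\{0\}$. By Lemma~\ref{harnack}, $u$ vanishes near $0$. By the strong maximum principle, $u\equiv0$. \qed

\section{Proof of part 2}

The assumption on $p$ now reads $N-2<a<N-1$.

\subsection{The homogeneous functions}

The function $K(x)=x_N|x|^{-N}$ is harmonic in $\R^N\setminus\{0\}$. For $N-2<b<N-1$ and $x\in\mathcal C$ define
\begin{equation}\label{Ub}
U_b(x)=c\int_0^\infty t^{N-2-b}K(x+te)\,dt ,
\end{equation}
where the constant $c>0$, independent of $b$, is chosen below. In $\mathcal C$ we have $|x+te|\ge\frac12(|x|+t)$. So the integral and its $x$-derivatives converge locally uniformly in $(x,b)$. Thus $U_b$ is harmonic in $\mathcal C$, homogeneous of degree $-b$, and positive where $x_N\ge0$. Both $U_b$ and $\nabla U_b$ are continuous in $(x,b)$.

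On the equator $\{|x|=1,\ x_N=0\}$ we have
\[
U_a=c\int_0^\infty\frac{t^{N-1-a}\,dt}{(1+t^2)^{N/2}},\qquad
\partial_NU_a=c\,(a+2-N)\int_0^\infty\frac{t^{N-2-a}\,dt}{(1+t^2)^{N/2}} .
\]
The second formula follows from $\partial_NK(x+te)=\frac d{dt}K(x+te)$ by integration by parts. Both values are positive and proportional to $c$. We can therefore choose $c$ so that they equal $\rho$ and $\rho^p$, respectively, for some $\rho>0$. Put $U=U_a$. Since $ap=a+1$, we have $\partial_NU=U^p$ on $\{x_N=0\}\setminus\{0\}$. So the restriction $\omega_s$ of $U$ to the hemisphere is a positive solution of \eqref{sphere}.

For uniqueness, let $V_1,V_2$ be the homogeneous functions given by two positive solutions of \eqref{sphere}. By Hopf's lemma they are positive on the equator too. Suppose $\lambda=\max V_1/V_2>1$. The harmonic function $\lambda V_2-V_1\ge0$ has a zero, so by the strong maximum principle it has one on $\{x_N=0\}\setminus\{0\}$. At that point
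$0\le\partial_N(\lambda V_2-V_1)=(\lambda-\lambda^p)V_2^p<0$,
which is absurd. Hence $V_1\le V_2$, and by symmetry $V_1=V_2$.

We now restrict $U_b$ to $\bOm$ near $0$. As $x\to0$ in $\bOm$, the point $x/|x|$ approaches the closed upper hemisphere. By homogeneity and continuity,
\begin{equation}\label{size}
C^{-1}|x|^{-b}\le U_b(x)\le C|x|^{-b}
\qquad\text{for $x\in\bOm\setminus\{0\}$ near $0$ and $b$ near $a$.}
\end{equation}
As $x\to0$ on $\dOm$, the point $x/|x|$ approaches the equator and $n\to-e$. So $|x|^bU_b\to\rho$ and $-|x|^{b+1}\dn U_b\to\rho^p$ as $(x,b)\to(0,a)$. Since $b+1-bp=(p-1)(a-b)$, for each $\lambda>0$ we obtain
\begin{equation}\label{key}
\frac{(\lambda U_b)^p}{-\dn(\lambda U_b)}=(1+o(1))\big(\lambda|x|^{a-b}\big)^{p-1}
\qquad\text{on $\dOm$, as }(x,b)\to(0,a),
\end{equation}
and the denominator is positive.

\subsection{First case: $u$ is not $O(|x|^{-b})$ at $0$ for any $b<a$}

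We prove (i).

Fix $\lambda>1$. By \eqref{key} there is $R\in(0,1)$, \emph{independent of $b$}, such that $v=\lambda U_b$ is positive in $D_R$ and satisfies $\dn v+v^p>0$ on $\dOm\cap D_R$ for all $b>a$ close to $a$. Then $\dn(u-v)<v^p-u^p<0$ at boundary points where $u>v$. Also $u\le v$ near $0$, by \eqref{P} and \eqref{size}. Lemma~\ref{max} gives $u\le\lambda U_b+\max_{\Sigma_R}u$ in $D_R$. Letting $b\downarrow a$, we get
\[
u\le\lambda U+\max_{\Sigma_R}u\qquad\text{in }D_R .
\]

Now fix $0<\lambda<1$. By \eqref{key} there is $R\in(0,1)$, again independent of $b$, such that $v=\lambda U_b$ is positive in $D_R$ and satisfies $\dn v+v^p<0$ on $\dOm\cap D_R$ for all $b<a$ close to $a$. Then $\dn(v-u)<u^p-v^p<0$ at boundary points where $v>u$. For each such $b$, the assumption of this case and Lemma~\ref{harnack} give radii $r_j\to0$ with $r_j^b\min_{\Sigma_{r_j}}u\to\infty$. By \eqref{size}, $v\le u$ on $\Sigma_{r_j}$ for large $j$. Lemma~\ref{max} gives $\lambda U_b\le u+\max_{\Sigma_R}U_b$ in $D_R$. Letting $b\uparrow a$, we get
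\[
u\ge\lambda U-\max_{\Sigma_R}U\qquad\text{in }D_R .
\]

In both bounds $\lambda$ is arbitrarily close to $1$, and $U(x)\to\infty$ as $x\to0$. Hence $u/U\to1$.

\subsection{Second case: $u=O(|x|^{-b})$ at $0$ for some $b<a$}

We prove (ii). Fix $0<\varepsilon<\min\{\gamma,\,1-b/a\}$ and put $\beta=2-N+\varepsilon$. Then $\beta\ne0$ and $|x|^\beta=o(\Gamma)$. By \eqref{geom} and the bound $u^{p-1}=O(|x|^{-b/a})$,
\begin{equation}\label{small}
|\dn\Gamma|+u^{p-1}\Gamma=o(|x|^{\beta-1})\qquad\text{on $\dOm$, as }x\to0 .
\end{equation}
Define
\[
W=\Gamma+\frac{|x|^\beta}{\beta}+\kappa\,x_N|x|^{\beta-1},
\]
so that $W/\Gamma\to1$ at $0$. We have $\Delta(|x|^\beta/\beta)=\varepsilon|x|^{\beta-2}$ and $|\Delta(x_N|x|^{\beta-1})|\le C|x|^{\beta-2}$. Fix $\kappa>0$ so small that $W$ is subharmonic away from $0$. By \eqref{geom} and \eqref{small},
\[
\dn W+u^{p-1}W=(-\kappa+o(1))|x|^{\beta-1}\qquad\text{on }\dOm .
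\]
Choose $R$ so that this is negative on $\dOm\cap D_R$ and $W>0$ in $D_R$. For any $m>0$, the function $z=mW-u$ then satisfies $\dn z<-u^{p-1}z$ on $\dOm\cap D_R$. Lemma~\ref{max} shows that
\begin{equation}\label{prop}
u\ge mW\text{ on $\Sigma_{r_j}$ for some $r_j\to0$}
\quad\Longrightarrow\quad
u\ge m\Big(W-\max_{\Sigma_R}W\Big)\text{ in }D_R .
\end{equation}

Let $k=\limsup_{x\to0}u/\Gamma\in[0,\infty]$. If $k=0$ we are done, so assume $k>0$. Choose $x_j\to0$ with $u(x_j)/\Gamma(x_j)\to k$, and put $r_j=|x_j|$. We claim that
\begin{equation}\label{claim}
\min_{\Sigma_{r_j}}u/\Gamma\to k .
\end{equation}
If $k=\infty$, this follows from Lemma~\ref{harnack} applied to $u$. If $k<\infty$, take $\tau>0$ and consider the harmonic function $w=(k+\tau)\Gamma-u$. Near $0$ we have $w\ge\tau\Gamma/2$. Since $u=O(\Gamma)$, \eqref{small} gives $|\dn w|=o(\Gamma/|x|)$. So Lemma~\ref{harnack} applies to $w$ near $0$ with $M=1$, and its constant $H$ does not depend on $\tau$. For large $j$ it gives $w\le Hw(x_j)\le2H\tau\Gamma$ on $\Sigma_{r_j}$, whence $u/\Gamma\ge k-2H\tau$ there. As $\tau$ is arbitrary, \eqref{claim} follows.

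By \eqref{claim}, the implication \eqref{prop} applies to every $m\in(0,k)$. Evaluating its conclusion at one point where $W>\max_{\Sigma_R}W$ bounds $m$, so $k<\infty$. Dividing the same conclusion by $\Gamma$ gives $\liminf_{x\to0}u/\Gamma\ge m$ for every $m\in(0,k)$. Hence $u/\Gamma\to k$, and the theorem is proved. \qed

\end{document}
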